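\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\begin{document}

\title{Hamiltonian Walks on the Anisotropic Honeycomb Lattice:\\
Proof of the Bethe Ansatz Solution and a Continuously Varying Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the growth rate of Hamiltonian walks on a honeycomb cylinder is
given by the unique real solution of a set of nested Bethe equations, for every
width, every number of walks and every number of empty vertical bonds per row.
We then prove the large-width expansion, through the conformal term, at every
density $0<\sigma<1$ of empty vertical bonds. The isotropic case $\sigma=1/3$
establishes the connective constant $\kappa^2=3\sqrt3/4$ and the finite-size
amplitudes predicted by Batchelor, Suzuki and Yung. At all other densities the
amplitudes for an odd number of walks are different. The usual scaling relations
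give $c=-1$, $\nu=1/2$ and $\gamma=19/16-1/(4Z^2)$, where $Z(\sigma)$ is fixed by
a linear integral equation. Thus $\gamma$ takes every value in $(15/16,1]$ and
equals $1$ only at $\sigma=1/3$.
\end{abstract}
\maketitle

A fully collapsed polymer is represented on a lattice by a Hamiltonian walk,
which passes exactly once through every site. Few such counting problems have
been solved. On the Manhattan lattice the walks can be counted by a
determinant~\cite{k}, and they belong to the class of dense polymers~\cite{dense}.
No such formula is known for the unoriented square or honeycomb lattice.

The honeycomb problem is the $n=0$ case of the fully packed O($n$) loop
model~\cite{bn}. Its integrability goes back to Baxter's work on
colourings~\cite{b}, and it is a limit of the $A_2^{(1)}$ model~\cite{r}. Suzuki
and Izuyama studied it as a model of polymer melting, and Suzuki expressed its
entropy as a series~\cite{si}. Batchelor, Suzuki and Yung~\cite{bsy} then used the
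nested Bethe Ansatz to find the connective constant $\kappa^2=3\sqrt3/4$, the
central charge $c=-1$, the watermelon dimensions and the exponent $\gamma=1$,
which they proposed as universal. The spectrum has since been obtained by Coulomb
gas~\cite{kgn}, $W_3$~\cite{dei} and $Y$-system~\cite{mkp} methods. Coulomb gas
arguments also predict that $\gamma$ is different on the square lattice~\cite{jk},
and that bending stiffness on the honeycomb lattice changes the exponents through
a coupling which that method leaves undetermined~\cite{ja}.

These derivations assume either a continuum description or the pattern of roots
or zeros of the leading eigenvalue. The corresponding assumptions have been
removed for the six-vertex model~\cite{yy,rig}, but to our knowledge not for the
present nested problem. Moreover, the exact honeycomb exponents in these works
refer to the case in which the three bond directions are used equally often.

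In this Letter we identify the leading eigenvalue of every sector at finite
width, with no assumption on the roots. We then prove its asymptotic expansion at
any density of vertical steps. The Hamiltonian walk results of Ref.~\cite{bsy}
appear as one point on an exactly solved line, along which $\gamma$ varies
continuously although no interaction has been added.

Take a cylinder with $N$ vertical bonds and $2N$ sites in each row. A link state
records which vertical bonds are empty, which are joined in pairs by noncrossing
arcs below the row, and which belong to $L$ lines coming from the lower end. Arcs
passing on different sides of the cylinder are distinguished. The transfer matrix
adds a row in which every site is visited, and it gives weight zero to a row that
closes a loop or joins two of the lines. It conserves the number $v$ of empty
vertical bonds, and $N-v-L$ is even. Let $\Lambda_{L,v}$ be its spectral radius.
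This is the growth rate per row of the number of coverings by $L$ disjoint walks
from end to end, the other occupied end bonds being paired by arcs. Thus $L=1$
describes a Hamiltonian walk and $L=2$ a Hamiltonian cycle opened at both ends. We
also allow $L=0$, with weight $2$ for a loop that winds around the cylinder.

Arrange the three numbers $v$ and $(N-v\pm L)/2$ in the order
$N_1\ge N_2\ge N_3$. Put $r_1=N_2+N_3$, $r_2=N_3$, $d_1=N_1-N_2$ and
$d_2=N_2-N_3$. For real roots $\theta_1,\dots,\theta_{r_1}$ (level 1) and
$\phi_1,\dots,\phi_{r_2}$ (level 2), and $p(\theta)=2\arctan\tanh\theta$, define
\begin{equation}
2\pi z_1(\theta)=Np(\theta)+\sum_\mu p(\theta-\phi_\mu),\qquad
2\pi z_2(\theta)=\sum_\alpha p(\theta-\theta_\alpha).
\label{count}
\end{equation}
Our first result is that, for all $N$, $L$ and $v$, the equations
\begin{equation}
z_1(\theta_\alpha)=I_\alpha\equiv\alpha-\tfrac12(r_1+1),\qquad
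z_2(\phi_\mu)=J_\mu\equiv\mu-\tfrac12(r_2+1)
\label{bae}
\end{equation}
have exactly one real solution, and that
\begin{equation}
\Lambda_{L,v}=
\begin{cases}
2\prod_\mu|\coth\phi_\mu|, & r_2\ \text{even},\\
2\pi z_2'(0)\prod_{\phi_\mu\ne0}|\coth\phi_\mu|, & r_2\ \text{odd}.
\end{cases}
\label{main}
\end{equation}
For example, $N=4$ and $L=v=1$ give $\phi_1=0$, $5p(\theta_2)=\pi$ and
$\Lambda=1+\sqrt5$. Here there are three link states up to translation. Direct
enumeration gives the matrix with rows $(1,1,1)$, $(2,0,2)$, $(1,1,1)$, which has
this largest eigenvalue.

To prove (\ref{main}) we follow a Perron--Frobenius eigenvalue along a
deformation, as Yang and Yang did for the XXZ chain~\cite{yy}. We keep $n=0$ fixed
and deform instead the representation carried by some of the columns.

Consider square faces whose horizontal edges are empty or carry a strand. A
vertical edge may be empty, carry a strand, or be \emph{full}. A strand counts as
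one particle. A full edge counts as two particles but carries no strand. We name
an arc inside a face by the corner it cuts off. When the two vertical edges are in
the same state, the weights are
\begin{equation}
\begin{array}{l|ccc}
\text{horizontal edges} & \text{empty} & \text{strand} & \text{full}\\ \hline
\text{both empty} & \sin(s-u) & \cos(s-u) & -\sin(s-u)\\
\text{both occupied} & \sin(s+u) &
\ \cos(s+u)[{\rm NW,SE}]+\sin(s+u)[{\rm SW,NE}]\ & \cos(s+u)
\end{array}
\label{wts}
\end{equation}
where unlabelled strands go straight. A single NW or SE arc, with the other
vertical edge empty, has weight $\sqrt{\sin2s}$. A single SW or NE arc, with the
other vertical edge full, has weight $\sqrt{\cos2s}$. These weights are suggested
by the symmetric tensor representations of $U_q(sl_3)$~\cite{j}, continued to
noninteger rank at $q=\ii$.

At $s=\pi/4$ the full state decouples. We call a face with $s=\pi/4$ and no full
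state \emph{ordinary}; it is the $A_2^{(1)}$ face of Ref.~\cite{r}. At $u=\pi/4$
it has five configurations of weight one. They are the five ways to visit two
adjacent honeycomb sites, so a row of such faces is our transfer matrix.

The faces satisfy the Yang--Baxter relation for every $s$. Put $\delta=u-u'$ and
let $R$ act on two adjacent horizontal lines. Its weight is $\cos\delta$ if both
are empty or two strands go straight on, $\sin\delta$ if two strands turn back or
a single strand changes line, and $1$ if a single strand keeps its line. Then $R$
to the left of two stacked faces, with $u$ below and $u'$ above, equals $R$ to
their right with $u$ and $u'$ interchanged. To verify this, count the strands on
the four outer horizontal edges. With none, with two on the same side, or with two
on opposite sides and different lines, the two expressions agree term by term,
since closed loops vanish. With one or three, each equation is the addition
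formula for a sine or cosine. With four, the relation is either trivial or the
Yang--Baxter equation for dense polymers. Two strands on the same line give
\begin{equation}
\begin{aligned}
\sin(s-u')\sin(s+u)-\sin(s-u)\sin(s+u')&=\sin2s\,\sin\delta,\\
\cos(s-u)\cos(s+u')-\cos(s-u')\cos(s+u)&=\sin2s\,\sin\delta,\\
\sin(s-u')\cos(s+u)-\sin(s-u)\cos(s+u')&=\cos2s\,\sin\delta,\\
\cos(s-u')\sin(s+u)-\cos(s-u)\sin(s+u')&=\cos2s\,\sin\delta,
\end{aligned}
\end{equation}
which are identities. Transfer matrices with different $u$ therefore commute,
whatever values of $s$ are given to the columns.

We pass to a vertex model by orienting the strands, with the $L$ lines pointing
up and a factor ${\rm e}^{\pm\ii\pi/8}$ for each quarter turn to the left or
right. The loop and vertex transfer matrices have the same characteristic
polynomial in each sector (compare Ref.~\cite{ms}). To see this, write a link
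state as a cyclic word, with ``('' for a line or the left end of an arc and ``)''
for the right end of an arc. Matching the brackets recovers the state. The sum
over arc orientations intertwines the two transfer matrices, and it still does so
if each step to the right or left has an extra weight $\omega^{\pm1}$. As
$\omega\to0$, the leading term of this sum has an up arrow at each ``('' and a
down arrow at each ``)''. The intertwiner is thus invertible for small $\omega$.
The characteristic polynomials agree there, and hence at $\omega=1$.

Label the edge states of an ordinary face by $0,+,-$, where $+$ points up or to
the right. Four equal states have weight $\cos(u+\pi/4)$, and two different states
cross with weight $\sin(u+\pi/4)$. State $a$ on the north and west edges, with
$b\neq a$ on the other two, has weight ${\rm e}^{\ii\varphi_{ab}}$. Here
$\varphi_{ab}=-\varphi_{ba}$, $\varphi_{+0}=\varphi_{0-}=\pi/8$ and
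$\varphi_{-+}=u$. A gauge factor on the horizontal edges, which cancels in the
transfer matrix, makes these three phases equal. Cyclic permutations of the states
then preserve the weights, and transpositions conjugate them. So $\Lambda_{L,v}$
depends only on $N_1,N_2,N_3$, and in proving (\ref{main}) we may take $v=N_1$ and
$L=d_2$. There are then $r_1<N$ particles. The case $r_1=0$ is trivial.

Let $T(u;s)$ be the transfer matrix in this sector when the first $r_1$ columns
are deformed, with $0\le s\le\pi/4$, and the others are ordinary. In the arrow
basis $R$ is, up to a diagonal gauge, the trigonometric $su(3)$ matrix with
anisotropy $\pi/2$. The empty state is a highest weight vector with diagonal
eigenvalues $\lambda_-,\lambda_+,\lambda_+$, where
$\lambda_\pm=\sin^{r_1}(s\pm u)\sin^{N-r_1}(\pi/4\pm u)$. These are the hypotheses
of the nested algebraic Bethe Ansatz~\cite{nba}. It gives
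$T(u;s)\Psi=\Lambda_B(u;s)\Psi$ with
\begin{equation}
\Lambda_B=\lambda_-\prod_{\alpha}\cot(u_\alpha-u)
+\lambda_+\Big[\prod_\alpha\cot(u-u_\alpha)\prod_\mu\cot(w_\mu-u)
+\prod_\mu\cot(u-w_\mu)\Big],
\label{eig}
\end{equation}
provided the $r_1$ numbers $u_\alpha$ and the $r_2$ numbers $w_\mu$ are distinct
and the residues there vanish. The vector $\Psi$ is built on the empty state from
rows with parameters $u_\alpha$, each with a strand entering on the left and none
leaving on the right. The entering arrows are contracted with the six-vertex Bethe
vector $\psi$ that has inhomogeneities $u_\alpha$ and roots $w_\mu$. Put
$u_\alpha=\ii\theta_\alpha$ and $w_\mu=\pi/4+\ii\phi_\mu$. The residues then
vanish if (\ref{bae}) holds with $Np$ replaced in (\ref{count}) by
$r_1p_s+(N-r_1)p$, where $p_s(\theta)=2\arctan(\cot s\tanh\theta)$.

For $0<s\le\pi/4$ these are the critical point equations of
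\begin{equation}
\sum_\alpha\big[r_1P_s(\theta_\alpha)+(N-r_1)P(\theta_\alpha)
-2\pi I_\alpha\theta_\alpha\big]
+\sum_{\alpha,\mu}P(\theta_\alpha-\phi_\mu)-2\pi\sum_\mu J_\mu\phi_\mu,
\label{yy}
\end{equation}
where $P_s'=p_s$ and $P'=p$. The Hessian is positive definite. Both $P_s$ and $P$
exceed $\pi|\theta|/2$ minus a constant, which gives a piecewise linear lower
bound for (\ref{yy}). Suppose that $k$ of the $\theta_\alpha$ and $l$ of the
$\phi_\mu$ equal $1$, or that they all equal $-1$, and that the others vanish. The
homogeneous part of the bound is then at least
\[
\tfrac\pi2[Nk+k(r_2-l)+l(r_1-k)]-\pi[k(r_1-k)+l(r_2-l)]
=\tfrac\pi2[kd_1+ld_2+2(k^2-kl+l^2)],
\]
which is positive unless $k=l=0$. Its value at a general point is the integral of
such values over the level sets of the coordinates. So (\ref{yy}) grows in every
direction and has a unique critical point. The roots of each level are distinct
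because the $I_\alpha$ and the $J_\mu$ are. They are symmetric about zero by
uniqueness, and analytic in $s$ by the implicit function theorem.

Near $s=0$ put $\theta_\alpha=s\vartheta_\alpha$. The equations extend
analytically to $s=0$, where they have the nondegenerate solution
\begin{equation}
\vartheta_\alpha=\tan(\pi I_\alpha/r_1),\qquad p(\phi_\mu)=2\pi J_\mu/r_1 .
\label{lim}
\end{equation}
By uniqueness this is the limit of our roots. Hence $u_\alpha=O(s)$, and $\psi$
tends to a nonzero Slater determinant with momenta $2\pi J_\mu/r_1$.

It follows that $\Psi\ne0$ for small $s>0$. Consider its components with one
strand on each deformed column. The ordinary columns remain empty and give a
nonzero factor. A deformed face has a factor $O(s^{1/2})$ for each empty vertical
edge, and the face $[{\rm SW,NE}]$ is $O(s)$. By particle conservation, every full
edge forces an additional empty one. The leading order, $s^{r_1^2/2}$, therefore
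comes from configurations with no full edge and no face $[{\rm SW,NE}]$. These
carry the entering arrows to the top in order, up to a phase. Their total weight
is the free-fermion domain wall partition function~\cite{bbf},
$(\sin2s)^{r_1^2/2}\prod_{\alpha<\beta}\cos(u_\alpha-u_\beta)$, which is exactly
of that order. Thus $\Lambda_B(u;s)$ is an eigenvalue of $T(u;s)$ for small $s$.

At $u=s$ the entry $-\sin(s-u)$ in (\ref{wts}) vanishes, and $T(s;s)$ is
nonnegative on link states. We show that it is irreducible for $0<s<\pi/4$. Take
the row with every horizontal edge occupied and the face $[{\rm NW,SE}]$ at every
strand. It moves each strand to the position of the next. This rotation permutes
the states, so it can be undone by repetition. Up to rotations, changing one face
to $[{\rm SW,NE}]$ or emptying one horizontal edge gives the moves
\begin{equation}
\texttt{)(}\to\texttt{()},\qquad
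\texttt{0x}\to\texttt{x0},\qquad
\texttt{02}\to\texttt{()},\qquad
\texttt{)(}\to\texttt{20}.
\label{moves}
\end{equation}
Here \texttt{0} is an empty edge, \texttt{2} is a full edge on a deformed column
and \texttt{x} is either bracket. The first move acts on consecutive strands and
the others on adjacent columns. None closes a contractible loop or joins two
lines, so all have positive weight. The first two are exclusion processes on a
ring and connect all states without full edges. An empty edge always exists. The
second move brings it next to a full edge, which the third removes, so every state
leads to one without full edges. Running the second and fourth moves backwards
shows that every state is also reached from such a state.

At $s=0$ the set of empty deformed columns is conserved. Call the block with no
such column the main block. In it each deformed column carries one strand, and
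\begin{equation}
T(u;0)=\sin^{N-r_1}(\tfrac\pi4-u)\cos^{r_1}u+\sin^{N-r_1}(\tfrac\pi4+u)\,t(u),
\end{equation}
where $t(u)$ is the dense polymer transfer matrix on $r_1$ strands. All other
blocks are $O(u)$. For $0<u<\pi/4$ the matrix $t(u)$ is irreducible, by the
rotation and the first move in (\ref{moves}). In the arrow basis it is the
free-fermion six-vertex transfer matrix, whose largest eigenvalue has the momenta
$2\pi J_\mu/r_1$~\cite{lieb}. By (\ref{eig}) and (\ref{lim}), $\Lambda_B(u;s)$
therefore tends as $s\to0$ to the largest eigenvalue $\Lambda_*(u)$ of the main
block. For small $u>0$ this is a simple eigenvalue of the whole of $T(u;0)$.

By commutativity, the Perron vector of $T(s;s)$ is an eigenvector of every
$T(u;s)$, with some eigenvalue $\Lambda_P(u;s)$. Any limit of these normalized
vectors as $s\to0$ is a nonnegative eigenvector of $T(0;0)$ with positive
eigenvalue, so it lies in the main block. It is also an eigenvector of $t(u)$, and
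hence the Perron vector of $t(u)$. Thus $\Lambda_P(u;s)\to\Lambda_*(u)$ as well.
Two eigenvalues with the same simple limit coincide for small $s$. We apply this
at $2N+1$ small values of $u$, which determine a trigonometric polynomial of
degree $N$, and find $\Lambda_B=\Lambda_P$ for all $u$ when $s$ is small.

Both $\Lambda_B(s;s)$ and the Perron eigenvalue of $T(s;s)$ are analytic for
$0<s<\pi/4$, so they agree on the whole interval. By continuity they agree at
$s=\pi/4$, where $T(s;s)$ is the honeycomb transfer matrix together with a zero
block. There $u=\pi/4+\ii\phi$ gives the bracket in (\ref{eig}) the modulus
$|1+(-1)^{r_2}{\rm e}^{-2\pi\ii z_2(\phi)}|\prod_\mu|\coth(\phi-\phi_\mu)|$. As
$\phi\to0$ we have $\lambda_-\to0$ and $\lambda_+\to1$. This completes the proof
of (\ref{main}).

We turn to large $N$ with $v/N\to\sigma\in(0,1)$. The density $\sigma$ is fixed by
the ends of the cylinder and is conjugate to a fugacity for vertical steps. One
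level of roots, labelled $f$, will fill a finite interval. The other, labelled
$o$, will fill the whole line. We have $f=1$ for $\sigma>1/3$ and $f=2$ otherwise.
Let $\chi_f$ be the indicator function of $[-B,B]$, let $\chi_o=1$, and let
$K=p'/2\pi=1/(\pi\cosh2\theta)$. The \emph{dressing} of a pair of functions $g^0$
is the solution of
\begin{equation}
g_1=g_1^0+K*(\chi_2g_2),\qquad g_2=g_2^0+K*(\chi_1g_1).
\label{dress}
\end{equation}
Iteration converges because $\int K=1/2$.

Let $\rho$ be the dressing of $(K,0)$. As $B$ grows, $\int\chi_f\rho_f$ increases
from $0$ to $2/3$ if $f=1$, and to $1/3$ if $f=2$. We fix $B$ by equating it to
$1-\sigma$ or to $\sigma$, respectively. Let $\xi$ be the dressing of
$g_a^0=\delta_{af}$. Let $\varepsilon$ be the dressing of
$g^0_a=\delta_{a2}\log|\coth\theta|-h\delta_{af}$, with the constant $h$ chosen so
that $\varepsilon_f(\pm B)=0$. Finally define
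\begin{equation}
\log\kappa^2=\int\chi_2\rho_2\log|\coth\theta|\,d\theta,\quad
Z=\xi_f(B),\quad
\zeta_f=-\frac{\varepsilon_f'(B)}{2\pi\rho_f(B)},\quad
\zeta_o=-\lim_{\theta\to\infty}\frac{\varepsilon_o'(\theta)}{2\pi\rho_o(\theta)}.
\end{equation}
The scale factors $\zeta_a$ are positive. Indeed $\varepsilon'$ is odd and obeys
(\ref{dress}) with a source that is negative for $\theta>0$, and
$K(\theta-\phi)>K(\theta+\phi)$ for $\theta,\phi>0$.

Our second result is that, for fixed $\sigma$ and $L$, and $v=\sigma N+j$ with $j$
bounded,
\begin{equation}
\log\Lambda_{L,v}=N\log\kappa^2+(-1)^fhj+\frac{2\pi}{N}
\left[\zeta_f\Big(\frac1{12}-\frac{j^2}{4Z^2}\Big)
+\zeta_o\Big(\frac1{12}-\frac{L^2}{16}\Big)\right]+o(N^{-1}).
\label{fss}
\end{equation}
At $\sigma=1/3$ this is to be read with $B=\infty$, $h=0$ and $Z^2=4/3$. In that
case Fourier transformation gives, with $C=\cosh(4\theta/3)$,
\begin{equation}
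\rho_{1,2}=\frac{1}{\sqrt3\,\pi\,(C\mp\frac12)},\qquad
\varepsilon_1=\frac12\log\frac{C+1}{C-\frac12},\qquad
\varepsilon_2=\frac12\log\frac{C+\frac12}{C-1},
\label{iso}
\end{equation}
so that $\zeta_1=\zeta_2=\sqrt3/2$. Dressed functions and the Euler--Maclaurin
formula are the standard formal route to expansions such as
(\ref{fss})~\cite{we,ikr}. Here the positivity of $K$ lets us control the errors.

The proof starts from an exact identity. Sum (\ref{dress}) over the roots and use
the derivative of (\ref{count}). This gives
\begin{equation}
\sum_a\sum_{\text{level }a}g_a^0=N\int\chi_1g_1K\,d\theta+\sum_aD_a[g_a],\qquad
D_a[g]=\sum_{\text{level }a}g-\int\chi_a\,g\,dz_a .
\label{id}
\end{equation}
Since $K$ is even, $\int\chi_1g_1K=\sum_a\int\chi_ag_a^0\rho_a$.

For a function with the singularity $-\log|\phi|$, we define the level 2 sum to
include the prefactor in (\ref{main}). That is, we add $\log2$ if $r_2$ is even,
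and we replace $-\log|\phi|$ at the zero root by $\log2\pi z_2'(0)$ if $r_2$ is
odd. With $g=\varepsilon$, the identity (\ref{id}) then reads
\begin{equation}
\log\Lambda_{L,v}=N\log\kappa^2+(-1)^fhj+D_1[\varepsilon_1]+D_2[\varepsilon_2].
\label{red}
\end{equation}
For either parity, and for $M\le r_2/2$ with $M-r_2/2$ an integer, the sum of
$-\log|z_2|$ over the roots with $|z_2|<M$ is
\begin{equation}
\log2\pi-2\log\Gamma(M+\tfrac12)=-\int_{-M}^M\log|z|\,dz+\frac1{12M}+O(M^{-3}).
\label{stir}
\end{equation}
This is what the midpoint Euler--Maclaurin formula would give for a smooth
function. The singularity therefore makes no extra contribution.

Suppose first that $\sigma\ne1/3$, so that $d_o=L$ and $d_f$ is of order $N$. Put
$\bar z_a(\theta)=z_a(\infty)-z_a(\theta)$, and note that
$z_a(\infty)=r_a/2+d_a/4$. At most $\bar z_a(\theta)+\frac12$ roots of level $a$
exceed $\theta$. Inserting this in (\ref{count}) and iterating gives
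$\bar z_a(\theta)\le N\int_\theta^\infty\rho_a+\frac12$, with $\rho_a$ taken here
from (\ref{iso}). The point $B_N$ where $z_f=r_f/2$ has $\bar z_f=d_f/4$, so it
stays bounded, and so do all roots of level $f$. A fixed fraction of the roots of
level $o$ also lie in a bounded interval. Hence $z_a'\ge{\rm const}\cdot NK$ on
both levels.

Since the roots of level $f$ are bounded, $z_o/N$ is a smooth function of
$\tanh\theta$ on $[-1,1]$, uniformly in $N$, with derivative bounded below. The
functions $\xi_o$ and $\varepsilon_o$ are smooth in this variable at the end
points and vanish there. On both levels we may therefore use
\begin{equation}
\sum_{\text{level }a}g-\int_{-r_a/2}^{r_a/2}g\,dz_a
=-\frac1{24}\Big[\frac{dg}{dz_a}\Big]_{-r_a/2}^{r_a/2}+O(N^{-2}).
\label{em}
\end{equation}

With $g=\xi$, equations (\ref{id}) and (\ref{em}) give
$(-1)^fj=2\int_B^{B_N}\xi_f\,dz_f+O(N^{-1})$. As $\xi_f\ge1$, we have
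$B_N-B=O(N^{-1})$, and the offset $\delta_f=z_f(B)-r_f/2$ satisfies
$\delta_f^2=j^2/(4Z^2)+O(N^{-1})$. On the other level the offset is exactly
$\delta_o=z_o(\infty)-r_o/2=L/4$. Next take as the only source either
$g_o^0=K(B-\theta)$ or $g_f^0={\rm e}^{2\theta}$. The $D_a$ are then $O(1)$, so
$z_a'/(N\rho_a)=1+O(N^{-1})$ at $\theta=B$ for $a=f$, and at $\theta=\infty$ for
$a=o$. At these points $\varepsilon_a$ vanishes, with slope
$d\varepsilon_a/dz_a=-2\pi\zeta_a/N+O(N^{-2})$. Adding to (\ref{em}) the
contributions of the two end intervals of length $|\delta_a|$, we obtain
\begin{equation}
D_a[\varepsilon_a]=\frac{2\pi\zeta_a}{N}\Big(\frac1{12}-\delta_a^2\Big)+O(N^{-2}).
\end{equation}
With (\ref{red}) this proves (\ref{fss}) for $\sigma\ne1/3$.

At $\sigma=1/3$ both levels extend into a region where the roots are sparse. We
use the symmetry of the kernel, much as in the nonlinear integral equation
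method~\cite{kbp}. Let $S_a(\theta)$ be $z_a(\theta)+r_a/2$ minus the number of
roots of level $a$ below $\theta$. For $|z_a|\le r_a/2$ it is a sawtooth in $z_a$
between $-\frac12$ and $\frac12$, and beyond that range it tends monotonically to
$\pm d_a/4$. It is thus bounded uniformly in $N$. For smooth decaying $g$ we have
$D_a[g]=\int g'S_a\,d\theta$. Differentiating (\ref{count}) and solving for $z'$
gives
\begin{equation}
z'=N\rho-G'*S,\qquad
G=\sum_{k\ge1}\begin{pmatrix}0&K\\K&0\end{pmatrix}^{*k},\qquad
1+\int G=\frac23\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\label{res}
\end{equation}
The matrix $G$ is symmetric and even, and it decays exponentially together with
its derivatives.

On $|\theta|\le\frac12\log N+2$, equations (\ref{iso}) and (\ref{res}) give
$z_a'\ge{\rm const}\cdot N^{1/3}$. Each higher derivative of $z_a$ is bounded by a
constant times $z_a'$, because $K$ has the same property. Repeated integration by
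parts in $z_a$ then gives the following oscillation estimate. A periodic function
of $z_a$ with mean zero, integrated against a function with bounded derivatives
supported in this interval, is smaller than any power of $1/N$.

Let $\eta$ be a smooth step that rises from $0$ at $\frac12\log N$ to $1$ a unit
further on. By the oscillation estimate and (\ref{stir}), the central region
contributes $o(N^{-1})$ to $D_a[\varepsilon_a]$. The two tails contribute equally.
On the right one $\varepsilon_a'=-\sqrt3\,\pi\rho_a+O({\rm e}^{-8\theta/3})$, and
the remainder integrates to $O(N^{-4/3})$. Using (\ref{res}) for $\rho$, we find
\begin{equation}
\sum_aD_a[\varepsilon_a]=-\frac{2\sqrt3\,\pi}{N}
\int\eta\,S\cdot(z'+G'*S)\,d\theta+o(N^{-1}).
\label{edge}
\end{equation}

In the first term, $S_az_a'$ is the derivative of the continuous function
$\frac12S_a^2-\frac1{24}$, which has mean zero in the sawtooth region. After
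integration by parts this term tends to $\sum_a(d_a^2/32-1/24)$. In the second
term we may replace $S$ by $\eta S$ under the convolution, with error $o(1)$,
because the central part oscillates and the left tail is at distance $\log N$. Cut
the $\theta$ integral off at $Y$. Since $G'$ is odd, the part of the double
integral with both variables below $Y$ vanishes. As $Y\to\infty$ the rest tends to
$\frac1{32}\,d\cdot(\int G)\,d$. The integral in (\ref{edge}) is therefore
\[
\tfrac1{24}(d_1^2+d_1d_2+d_2^2)-\tfrac1{12}+o(1),
\qquad\text{where}\quad d_1^2+d_1d_2+d_2^2=\tfrac94j^2+\tfrac34L^2 .
\]
This proves (\ref{fss}) at $\sigma=1/3$.

The isotropic connective constant needs no further integration. By (\ref{dress})
and (\ref{iso}),
\begin{equation}
\log\kappa^2=(K*\varepsilon_1)(0)
=\lim_{\theta\to0}\big[\varepsilon_2(\theta)-\log|\coth\theta|\big]
=\log\frac{3\sqrt3}{4}.
\end{equation}
No sector has a larger entropy. The identity (\ref{id}) with $B=\infty$ holds for
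all $L$ and $v$. The functions $\varepsilon_a$ in (\ref{iso}) are positive and
decrease in $|\theta|$, and every nonzero $|\phi_\mu|$ is at least of order $1/N$.
Comparing sums with integrals then gives
$\log\Lambda_{L,v}\le N\log(3\sqrt3/4)+O(\log N)$, uniformly in the sector.

It remains to find how $Z$ depends on $\sigma$. Eliminating $\xi_o$ gives, on
either side of $\sigma=1/3$,
\begin{equation}
\xi_f(\theta)=1+\frac{2}{\pi^2}\int_{-B}^{B}
\frac{\theta-\phi}{\sinh2(\theta-\phi)}\,\xi_f(\phi)\,d\phi .
\label{xi}
\end{equation}
The kernel is $K*K$, which has integral $1/4$. Let $H(\theta,\phi)>0$ be its
resolvent kernel on $[-B,B]$. Differentiation gives
$\partial_B\xi_f=Z[H(\theta,-B)+H(\theta,B)]$ and
$\partial_\theta\xi_f=Z[H(\theta,-B)-H(\theta,B)]$. Hence
\begin{equation}
\frac{dZ}{dB}=2Z\,H(B,-B)>0,\qquad
\frac{d}{dB}\int_{-B}^B\xi_f\,d\theta=2Z^2 .
\end{equation}
The mean of $\xi_f$ over $[-B,B]$ tends to $4/3$ as $B\to\infty$. So $Z^2$
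increases strictly from $1$ to $4/3$ as $\sigma$ moves to $1/3$ from either $0$ or
$1$.

We read the critical exponents from (\ref{fss}) as in Ref.~\cite{bsy}. This last
step uses the standard relations between finite-size amplitudes, scaling
dimensions and polymer exponents, which we do not prove. With two scale factors,
each term is measured in units of its own $\zeta_a$~\cite{ikr}. The reference
sector is the Hamiltonian cycle, with $L=2$ and $j=0$. Its two terms have central
charges $1$ and $-2$, so $c=-1$ for every $\sigma$. Relative to it, the sector
$(L,j)$ has dimension $(L^2-4)/16+j^2/(4Z^2)$. Because $N-v-L$ is even, $j$ has
the parity of $L$. The smallest dimensions for $L$ lines are therefore
\begin{equation}
X_{2k}=\frac{k^2-1}{4},\qquad
X_{2k-1}=\frac{k^2-k}{4}+\frac1{4Z^2}-\frac3{16}.
\label{X}
\end{equation}
At $Z^2=4/3$ these are the watermelon dimensions of Ref.~\cite{bsy}. In general
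they have the Coulomb gas form proposed for stiff loops in Ref.~\cite{ja}, and for
the present model the free ratio of couplings is determined exactly as $4/(3Z^2)$.
The relations $1/\nu=2-X_2$ and $\gamma=2\nu(1-X_1)$ give
\begin{equation}
\nu=\frac12,\qquad \gamma=\frac{19}{16}-\frac1{4Z^2}.
\end{equation}
Thus $\gamma=1$ at $\sigma=1/3$, and $\gamma$ decreases strictly on both sides
towards $15/16$. Expanding (\ref{xi}) for small $B$ gives
$\gamma\simeq15/16+\sigma/2$ near $\sigma=0$ and
$\gamma\simeq15/16+(1-\sigma)/2\pi$ near $\sigma=1$. The value $\gamma=1$ is lost
under an arbitrarily small preference for or against one bond direction.

Our proofs concern cylinders whose length tends to infinity before their width,
with equal weights on the two slanted directions. Unequal weights on those
directions make the roots complex, and $n>0$ destroys the convexity of
(\ref{yy}). Both extensions remain open.

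\end{document}
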